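# A short proof that two-variable logic with counting is in NEXPTIME

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pratt-Hartmann proved that satisfiability and finite satisfiability for two-variable logic with counting are in NEXPTIME, even when numbers are written in binary. We give a short proof of both bounds at once. A single exchange argument rewires any model so that, outside a core of exponential size, the pairs that matter for counting form a graph of bounded degree. Once the core is guessed, the existence of the rest of the model is expressed by an explicit system of linear equations. The only non-elementary result used is that integer programming is in NP.

## 1. Introduction

The logic $\mathcal C^2$ is first-order logic with equality, the two variables $x,y$, and the counting quantifiers $\exists_{\le k},\exists_{\ge k},\exists_{=k}$. As in [9], signatures consist of unary and binary predicates, and the subscripts $k$ are written in binary.

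**Theorem** (Pratt-Hartmann [9]). *Satisfiability and finite satisfiability for $\mathcal C^2$ are in NEXPTIME.*

Our algorithm runs in nondeterministic time $2^{O(n)}$ on sentences of length $n$.

### Previous proofs

Decidability is due to Grädel, Otto and Rosen [5] and to Pacholski, Szwast and Tendera [7]. The latter obtained the NEXPTIME bound for satisfiability under unary coding.

The proof in [9] counts the elements of each *star type*, a description of an element's neighbourhood. It has two difficult parts:

1. It characterizes the counts that can be realized by a model.
2. It shows that exponentially many of the doubly exponentially many star types suffice.

Pratt-Hartmann [12] later replaced the second part by an application of the Eisenbrand–Shmonin theorem on sparse solutions of integer programs [3]. That is the simplest earlier proof of the full theorem known to us.

For finite models, Benedikt, Lu and Tan [2] recently gave another treatment, which simplifies earlier work on spectra [6, 1]. They split off a bounded core and describe the other elements by extended star types. They have separate conditions for pairs outside the core that are counted by only one of their two members.

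### What is new

The theorem is known; the contribution is the proof. Much of the work in earlier model constructions concerns the pairs just mentioned, which we call *one-way* pairs. Our main observation, Lemma 2, is that they can all be rerouted into a small core. The model construction then consists of choosing bijections (Lemma 3). Its hypotheses can be written directly as linear equations in exponentially many unknowns (Lemma 4).

| Task | In [9, 12] | Here |
|---|---|---|
| Rare 1-types | Split into singletons by new predicates | They lie in the core |
| Types for uncounted pairs | A lemma on "noisy pairs" | A by-product of rerouting |
| One-way pairs | Five cases, including a cyclic three-part construction | None remain outside the core |
| Arithmetic conditions | Six families, four of them disjunctive | Linear equations only |
| Too many star types | A sparse-model theorem, or [3] | No sparsification is needed |

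Several ingredients are borrowed, and we prove all of them here. The Scott normal form and the distance-two colouring are as in [9]. Our core is modelled on the "court" of Grädel, Kolaitis and Vardi [4], and relations to a core are also recorded in [2]. Unknowns indexed by partial sums were used for the guarded fragment in [10], arranged in a binary tree. We arrange them along a path, as in the arc-flow formulation of bin packing [13].

We cite one standard result, which [9] and [12] also use.

**Fact** [8]. *If a system of linear equations with integer coefficients has a solution in $\mathbb N$, then it has one whose binary length is polynomial in that of the system. In particular, solvability in $\mathbb N$ is in NP.*

By the Löwenheim–Skolem theorem we may assume that all structures are finite or countable. Cardinalities therefore lie in $\mathbb N\cup\{\infty\}$, with the usual arithmetic and $0\cdot\infty=0$.

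## 2. Models as matrices

**Lemma 1 (normal form).** *From a sentence $\varphi$ of length $n$ one can compute in polynomial time a number $C\le 2^n$ and a sentence*

$$\Phi\;=\;\forall x\forall y\,\beta\ \wedge\ \bigwedge_{h=1}^m\forall x\,\exists_{=c_h}y\,f_h(x,y),$$

*with $\beta$ quantifier-free, the $f_h$ binary predicates and $c_h\ge0$, such that $\Phi$ implies $\varphi$ and every model of $\varphi$ with at least $C$ elements expands to a model of $\Phi$. The sentence $\Phi$ has $O(n)$ predicates, and the $c_h$ have $O(n)$ bits in total.*

*Proof.* Take an innermost quantified subformula, say $Qy\,\psi$; the case $Qx\,\psi$ is symmetric. It is equivalent to a Boolean combination of at most two formulas $\exists_{\ge k}y\,\chi$, with $k\ge1$ and $\chi\in\{\psi,\neg\psi\}$. Replace each of these by $u(x)$ and record the following axiom, where $u,f,g$ are fresh predicates:

$$
\begin{aligned}
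&\forall x\forall y\,\big[(u(x)\wedge f(x,y)\to\chi)\wedge(\neg u(x)\wedge\chi\to g(x,y))\big]\\
&\qquad\wedge\ \forall x\,\exists_{=k}y\,f(x,y)\ \wedge\ \forall x\,\exists_{=k-1}y\,g(x,y).
\end{aligned}
$$

The axiom implies $\forall x\,(u(x)\leftrightarrow\exists_{\ge k}y\,\chi)$.

Conversely, suppose that $u$ is defined by this equivalence on a domain with at least $k$ elements. If $u(a)$ holds, let $f(a,\cdot)$ consist of $k$ witnesses of $\chi(a,\cdot)$. Otherwise, let $g(a,\cdot)$ be a set of size $k-1$ containing all the witnesses. In either case let the other set be any set of the required size. Then the axiom holds.

Repeat until $\varphi$ has become a quantifier-free formula $\varphi'$. Let $\Phi$ be the conjunction of $\forall x\forall y\,\varphi'$ and the axioms, with the universal parts merged. Let $C$ be the largest $k$ used. Each quantifier of $\varphi$ contributes at most two axioms, which gives the size bounds. ∎

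Fix $\Phi$, and put $\mathbf c=(c_1,\dots,c_m)$ and $D=c_1+\dots+c_m$.

A *1-type* is a model of $\forall x\forall y\,\beta$ with domain $\{1\}$, and a *2-type* is one with domain $\{1,2\}$. Thus all our types satisfy the universal part of $\Phi$ by definition. Let $L$ be the number of 1-types. Let $T(\pi,\pi')$ be the set of 2-types in which $1$ has 1-type $\pi$ and $2$ has 1-type $\pi'$. Interchanging $1$ and $2$ turns a 2-type $\tau$ into a 2-type $\tau^{-1}$.

A model of $\forall x\forall y\,\beta$ on a set $A$ is the same thing as a matrix $(t(a,b))_{a,b\in A}$ whose diagonal entries $t(a):=t(a,a)$ are 1-types and whose other entries satisfy

$$t(a,b)\in T(t(a),t(b)),\qquad t(b,a)=t(a,b)^{-1}.$$

Whenever we set $t(a,b)$, we set $t(b,a)$ accordingly.

The *weight* $w(\tau)\in\{0,1\}^m$ of a 2-type records which of the $f_h$ hold of $(1,2)$. The weight of a 1-type records which hold of $(1,1)$. The matrix is a model of $\Phi$ exactly when

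$$\sum_{b\in A}w(t(a,b))=\mathbf c\qquad\text{for every }a\in A. \tag{1}$$

Say that $a$ *points to* $b$ if $w(t(a,b))\neq\mathbf 0$. By (1), every element of a model of $\Phi$ points to at most $D$ elements. A 2-type $\tau$ is *silent* if $w(\tau)=w(\tau^{-1})=\mathbf 0$.

## 3. Rerouting into a core

**Lemma 2.** *If $\Phi$ has a model with domain $A$, then it has a model with the same domain and a nonempty set $K\subseteq A$ of at most $L(D+1)^2$ elements such that, for all $a,b\in A\setminus K$ (possibly equal):*

1. *$T(t(a),t(b))$ contains a silent type;*
2. *if $a$ points to $b$, then $b$ points to $a$.*

*Proof.* Form a set $S$ by choosing $D+1$ elements of each 1-type, or all of them if there are fewer. Let $K$ consist of $S$ and all elements to which members of $S$ point. Then $|K|\le(D+1)|S|\le L(D+1)^2$.

Fix $a\notin K$ and a 1-type $\pi$ that occurs outside $K$. Let $B$ be the set of elements $b\notin K$ of 1-type $\pi$ such that $a$ points to $b$ but $b$ does not point to $a$. The set $S$ contains $D+1$ elements of 1-type $\pi$. None of them points to $a$, since $a\notin K$, and $a$ points to at most $D-|B|$ of them. Hence

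> $t(a,s)$ is silent for at least $|B|+1$ elements $s\in S$ of 1-type $\pi$.

This proves the first claim. It also lets us choose distinct such elements $s_b$ for $b\in B$. For each $b\in B$, **exchange the entries $t(a,b)$ and $t(a,s_b)$**. Both lie in $T(t(a),\pi)$, so the result is still a model of $\forall x\forall y\,\beta$. The exchange swaps two weights in row $a$. It changes no other weights, because $t(b,a)$ and $t(s_b,a)$ have weight $\mathbf 0$ both before and after.

Make these exchanges for all $a$ and $\pi$ simultaneously. No pair is involved twice: a pair outside $K$ can be one-way in only one direction, and a pair $\{a,s\}$ with $s\in S$ is used only by $a$, at most once. So (1) is preserved. Every one-way pair outside $K$ has become silent, and the other pairs outside $K$ are unchanged. This proves the second claim. ∎

## 4. Folding the matrix

Outside $K$, each element now belongs to at most $D$ non-silent pairs. This allows us to fold the matrix into a table with only exponentially many columns.

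A *colour* is a pair $p=(\pi,i)$, where $\pi$ is a 1-type and $0\le i\le D^2$. We write $t(p)=\pi$. A *frame* consists of

- a model $(t(k,k'))_{k,k'\in K}$ of $\forall x\forall y\,\beta$, with $1\le|K|\le L(D+1)^2$, and
- a set $P$ of colours such that $T(t(p),t(q))$ contains a silent type for all $p,q\in P$, including $p=q$.

The *columns* of the frame are the members of the disjoint union $K\sqcup P$. A *word of colour $p\in P$* is a family $r=(r_j)$, indexed by the columns, such that

$$r_p=t(p),\qquad r_j\in T(t(p),t(j))\ \text{ for } j\ne p, \tag{2}$$

and $\sum_j w(r_j)=\mathbf c$.

A *table* is a finite or countable multiset of words, possibly empty. Let $N(p,j,\tau)$ be the number of its words of colour $p$ that have $\tau$ in column $j$. The table is *balanced* if

$$N(p,q,\tau)=N(q,p,\tau^{-1}) \tag{3}$$

for all distinct $p,q\in P$ and all non-silent 2-types $\tau$, and

$$\sum_{k'\in K}w(t(k,k'))+\sum_{p,\tau}N(p,k,\tau)\,w(\tau^{-1})=\mathbf c \tag{4}$$

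for all $k\in K$. In (4), $p$ ranges over $P$ and $\tau$ over all 2-types.

**Lemma 3.** *$\Phi$ has a model of size $\kappa\in\mathbb N\cup\{\infty\}$ if and only if some frame has a balanced table $R$ with $|K|+|R|=\kappa$.*

*Proof.* **From a model to a table.** Take a model and a set $K$ as in Lemma 2. Call distinct $a,b\notin K$ *neighbours* if $t(a,b)$ is not silent. By Lemma 2, an element points to all its neighbours. So it has at most $D$ neighbours, and at most $D^2$ other elements lie within distance two of it.

Go through $A\setminus K$ in some enumeration. Give each element $a$ a number $i(a)\in\{0,\dots,D^2\}$ not yet used within distance two of $a$, and give it the colour $(t(a),i(a))$. Then each element has at most one neighbour of each colour, and none of its own colour. Let $P$ be the set of colours used. By Lemma 2, $P$ and the substructure on $K$ form a frame.

For each $a\notin K$, of colour $p$, put one word into the table:

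- in column $k\in K$, write $t(a,k)$;
- in column $p$, write $t(a)$;
- in column $q\in P\setminus\{p\}$, write $t(a,b)$ if $a$ has a neighbour $b$ of colour $q$, and otherwise any silent member of $T(t(p),t(q))$.

This word has the same nonzero weights as row $a$ of the matrix, so they sum to $\mathbf c$. Both sides of (3) count the pairs $(a,b)$ of colours $(p,q)$ with $t(a,b)=\tau$. Equation (4) is (1) for the element $k$.

**From a table to a model.** Take the domain $K\sqcup R$, treating repeated words as distinct elements, and keep the given matrix on $K$. For $a\in R$ of colour $p$, set $t(a)=t(p)$, and set $t(a,k)=a_k$ for $k\in K$. Then (4) gives (1) for every $k\in K$.

Order $P$ linearly. For $p<q$ and non-silent $\tau$, equation (3) provides a bijection between the words $a$ of colour $p$ with $a_q=\tau$ and the words $b$ of colour $q$ with $b_p=\tau^{-1}$. Set $t(a,b)=\tau$ for the matched pairs. No pair receives two types, since the pair determines $p$, $q$ and $\tau=a_q$. Give every remaining pair of distinct $a,b\in R$ a silent type in $T(t(a),t(b))$, which exists by the definition of a frame.

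Let $a\in R$ have colour $p$, and let $q\in P$. The weights $w(t(a,b))$, taken over all $b$ of colour $q$, sum to $w(a_q)$. Indeed, if $q=p$, only $b=a$ can contribute. If $q\ne p$ and $a_q$ is non-silent, only the element matched with $a$ can contribute. If $a_q$ is silent, nothing contributes. The weights in row $a$ therefore sum to $\sum_jw(a_j)=\mathbf c$, so (1) holds for $a$ as well. ∎

## 5. Tables as flows

**Lemma 4.** *From a frame one can compute, in time $2^{O(n)}$, a system of equations in which each side is a sum of unknowns and natural numbers, with the following properties. The frame has a balanced table if and only if the system is solvable in $\mathbb N\cup\{\infty\}$. It has a finite balanced table if and only if the system is solvable in $\mathbb N$.*

*Proof.* Number the columns $1,\dots,M$. For each $p\in P$, form a layered directed graph $G_p$ that reads a word and keeps the running sum of its weights. Its nodes are the source $(0,\mathbf 0)$, the sink $(M,\mathbf c)$, and the inner nodes $(j,\mathbf v)$, where $0<j<M$ and $\mathbf v\in\mathbb N^m$ satisfies $\mathbf v\le\mathbf c$ coordinatewise. For every type $\tau$ that (2) permits in column $j$, there is an arc

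$$(j-1,\mathbf v)\ \xrightarrow{\ \tau\ }\ (j,\mathbf v+w(\tau))$$

whenever both ends are nodes. The words of colour $p$ correspond exactly to the source-to-sink paths of $G_p$.

Take an unknown $z_e$ for each arc $e$ of each $G_p$. The system consists of:

- for each inner node $\nu$, the equation $\sum_{e\text{ into }\nu}z_e=\sum_{e\text{ out of }\nu}z_e$;
- equations (3) and the coordinates of (4), with $N(p,j,\tau)$ replaced by the sum of the $z_e$ over the arcs of $G_p$ that have label $\tau$ and enter layer $j$.

Given a balanced table, let $z_e$ be the number of its words whose paths use $e$. This is a solution, and it is finite if the table is.

Conversely, given a solution, take $z_e$ copies of each arc $e$. At each inner node, choose a bijection between the incoming copies and the outgoing copies. Every arc advances one layer, so these bijections chain the copies into source-to-sink paths, with each copy on exactly one path. This is equally true when some $z_e$ are infinite. The words of these paths form a table whose counts $N(p,j,\tau)$ are the stated sums. The table is therefore balanced, and it is finite if the solution is.

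By Lemma 1, the number of types, the number $D$, and the number $\prod_h(c_h+1)$ of vectors $\mathbf v$ are all $2^{O(n)}$. Hence so are $|P|$, $M$, and the time needed to write down the system. ∎

## 6. Proof of the theorem

Given $\varphi$, compute $\Phi$ and $C$ by Lemma 1. Then $\varphi$ has a (finite) model if and only if it has a model with fewer than $C$ elements or $\Phi$ has a (finite) model.

To test the first possibility, guess the structure and evaluate every subformula of $\varphi$ on all pairs of elements. This takes time $2^{O(n)}$.

To test the second, guess a frame, which can be written down and checked in time $2^{O(n)}$, and compute its system. By Lemmas 3 and 4, it remains to decide whether the system is solvable in $\mathbb N$ (for finite satisfiability) or in $\mathbb N\cup\{\infty\}$ (for satisfiability).

The first question is in NP by the Fact. For the second, guess which unknowns are infinite. An equation with an infinite unknown on both sides holds, and one with an infinite unknown on exactly one side fails. The remaining equations form a system over $\mathbb N$, so this question is also in NP.

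The system has size $2^{O(n)}$, so both algorithms run in nondeterministic time $2^{O(n)}$. ∎

## 7. Three further consequences

The same lemmas give short proofs of three other known results.

**Small finite models** [9]. A solution in $\mathbb N$ yields a model whose size is $|K|$ plus the sum of the $z_e$ over the arcs leaving the sources. By the Fact, every finitely satisfiable sentence of length $n$ has a model of size at most $2^{2^{O(n)}}$.

**Spectra** [6]. By Lemma 3 and the proof of Lemma 4, the size of every finite model of $\Phi$ arises in this way from one of finitely many systems. The sentences $\varphi$ and $\Phi$ have the same model sizes from $C$ onwards. So the set of sizes of finite models of $\varphi$ is definable in Presburger arithmetic.

**Data complexity** [11]. Fix $\varphi$, and let the input be a finite set $\Delta$ of ground literals over its predicates. The proof of Lemma 2 works unchanged if the elements named in $\Delta$ are added to $K$, and it alters no entry inside $K$. We may therefore guess a frame with $O(|\Delta|)$ additional elements, interpret the constants in $K$, and check $\Delta$ there. The resulting system has size polynomial in $|\Delta|$, and models with fewer than $C$ elements are checked directly. Hence satisfiability and finite satisfiability of $\Delta\cup\{\varphi\}$ are in NP.

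## References

1. M. Benedikt, E. V. Kostylev and T. Tan. Two variable logic with ultimately periodic counting. *ICALP 2020*. Full version: arXiv:2006.01193.
2. M. Benedikt, C.-H. Lu and T. Tan. Analysis of logics with arithmetic. *CSL 2026*, LIPIcs 363, article 27. arXiv:2508.03574.
3. F. Eisenbrand and G. Shmonin. Carathéodory bounds for integer cones. *Operations Research Letters* 34 (2006), 564–568.
4. E. Grädel, P. Kolaitis and M. Vardi. On the decision problem for two-variable first-order logic. *Bulletin of Symbolic Logic* 3 (1997), 53–69.
5. E. Grädel, M. Otto and E. Rosen. Two-variable logic with counting is decidable. *LICS 1997*, 306–317.
6. E. Kopczyński and T. Tan. Regular graphs and the spectra of two-variable logic with counting. *SIAM Journal on Computing* 44 (2015), 786–818.
7. L. Pacholski, W. Szwast and L. Tendera. Complexity results for first-order two-variable logic with counting. *SIAM Journal on Computing* 29 (2000), 1083–1117.
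8. C. H. Papadimitriou. On the complexity of integer programming. *Journal of the ACM* 28 (1981), 765–768.
9. I. Pratt-Hartmann. Complexity of the two-variable fragment with counting quantifiers. *Journal of Logic, Language and Information* 14 (2005), 369–395. arXiv:cs/0411031.
10. I. Pratt-Hartmann. Complexity of the guarded two-variable fragment with counting quantifiers. *Journal of Logic and Computation* 17 (2007), 133–155. arXiv:cs/0601112.
11. I. Pratt-Hartmann. Data-complexity of the two-variable fragment with counting quantifiers. *Information and Computation* 207 (2009), 867–888. arXiv:0806.1636.
12. I. Pratt-Hartmann. The two-variable fragment with counting revisited. *WoLLIC 2010*, LNCS 6188, 42–54.
13. J. M. Valério de Carvalho. Exact solution of bin-packing problems using column generation and branch-and-bound. *Annals of Operations Research* 86 (1999), 629–659.
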